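\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\ord}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}
\title{A resultant formula for Teichm\"uller curves in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Mukamel found plane models of the Weierstrass curves $W_D$,
for the thirty fundamental discriminants $D<100$, by numerical
interpolation. They certified each model by computer, using an explicit
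family of genus two curves. We show that the function they interpolate
has a closed form. It is the normalized resultant of a binary quadratic
and a binary cubic, built from the Igusa--Clebsch invariants and their
first derivatives. This gives the models by one short argument for all
$D$, with no certificates. We expand the formula only for $D=5$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}
A \emph{Teichm\"uller curve} is an algebraic curve in the moduli space
$\M_g$ which is totally geodesic for the Teichm\"uller metric. The
basic examples in genus two are the components of the Weierstrass
curves $W_D$ of Calta and McMullen \cite{calta,mcm03}. Kumar and
Mukamel \cite[Theorem 1.1]{km} gave an equation for $W_D$ for every
fundamental discriminant $1<D<100$. In this paper we obtain these
equations from a single formula, which can be proved by hand.

\paragraph{Weierstrass curves in Hilbert modular surfaces.}
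Throughout, $D$ is a fundamental discriminant with $1<D<100$, and
$\ord_D$ is the ring of integers of $\qq(\sqrt D)$. The Hilbert modular
surface $X_D$ parametrizes principally polarized abelian surfaces with
a self-adjoint action of $\ord_D$. Conjugating the action defines an
involution $\sigma$ of $X_D$. Let $X_D^\circ\subset X_D$ be the open
set of Jacobians. Its image in $\M_2$ is the \emph{Humbert surface},
whose normalization is $X_D^\circ/\sigma$ \cite[Chapter IX]{vdg}.

The curve attached to a point of $X_D^\circ$ carries two eigenforms
$\omega_1,\omega_2$ for $\ord_D$, each unique up to scale. The
\emph{Weierstrass curve} $W_D\subset X_D^\circ$ is the locus where
$\omega_1$ has a double zero. In the coordinate $t=\omega_2/\omega_1$
we have a model
\begin{equation}
\label{eq:model}
y^2=f(t)=a_6t^6+\dots+a_1t+a_0,\qquad
\omega_1=\frac{dt}{y},\quad \omega_2=\frac{t\,dt}{y}.
\end{equation}
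One of the eigenforms has a double zero exactly when $a_0a_6=0$. The
sextic $f$ is unique up to $f(t)\mapsto\mu f(\lambda t)$, and $\sigma$
reverses its coefficients. Under these operations $a_0a_6$ transforms
like an invariant of degree two.

We use the Igusa--Clebsch invariants \cite{igusa} to identify $\M_2$
with the open set $I_{10}\neq0$ in $\pp(2,4,6,10)$. They are normalized
as usual, so that $I_2=-240a_0a_6+40a_1a_5-16a_2a_4+6a_3^2$ and
$I_{10}$ is the discriminant. As in \cite{km}, the ambient plane comes
from \cite{ek}.

\begin{thmnn}[Elkies--Kumar]
There are explicit $I_2,I_4,I_6,I_{10}\in\qq[r,s]$ such that
$IC_D=(I_2:I_4:I_6:I_{10})$ maps the $(r,s)$-plane birationally onto
the Humbert surface of discriminant $D$.
\end{thmnn}

\noindent Our arguments apply to any such parametrization, in
particular to the coordinates used in \cite{km}. We scale it so that no
non-constant polynomial $g$ satisfies $g^{k/2}\mid I_k$ for all $k$.

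\paragraph{The formula.}
Choose a square root $\Delta$ of $I_{10}$ and let $x_1,\dots,x_6$ be
the roots of
\begin{equation}
\label{eq:P}
P(T)=U^3-\frac{I_4}{12}\,U-\frac{I_2I_4-3I_6}{108}-\Delta T,
\qquad U=T^2-\frac{I_2}{24}.
\end{equation}
They are algebraic functions of $(r,s)$. Define two binary forms in
$(dr,ds)$, and a function, by
\begin{equation}
\label{eq:Phi}
Q=\sum_k x_k\,dx_k^2,\qquad C=\sum_k dx_k^3,\qquad
\Phi_D=\frac{\Delta\cdot\Res(Q,C)}{9\,\Disc(Q)^3}.
\end{equation}
Our conventions are $\Disc(a\xi^2+b\xi\eta+c\eta^2)=b^2-4ac$ and
$\Res(\xi^2,\eta^3)=1$; we will see that $\Disc(Q)\neq0$. By symmetry
in the roots, the coefficients of $Q$ and $C$ lie in
$\qq(r,s,\Delta)$. Changing the sign of $\Delta$ changes the signs of
$x_k$, $Q$, $C$ and $\Res(Q,C)$. Hence $\Phi_D\in\qq(r,s)$.

\begin{thm}
\label{thm:formula}
Let $f$ be the sextic \eqref{eq:model} attached to a general point
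$(r,s)$. Then, in $\pp(2,2,4,6,10)$,
\[
\big(a_0a_6:I_2(f):I_4(f):I_6(f):I_{10}(f)\big)
=\big(\Phi_D:I_2:I_4:I_6:I_{10}\big)(r,s).
\]
\end{thm}

\paragraph{Plane models.}
Let $S\to\pp^2$ be a sequence of point blow-ups on which $IC_D$ becomes
a morphism. Call an irreducible curve in $S$ \emph{spurious} if $IC_D$
contracts it or maps it into the complement of $\M_2$. Let
$Z_D\subset S$ be the union of the non-spurious curves on which the
rational function $\Phi_D^5/I_{10}$ vanishes. Let $w_D\in\qq[r,s]$ be
the numerator of $\Phi_D$, with repetitions and spurious factors
removed.

\begin{thm}
\label{thm:main}
For every fundamental discriminant $1<D<100$, the Weierstrass curve
$W_D$ is birational to $Z_D$. It is birational to the plane curve
$w_D(r,s)=0$ whenever $w_D$ is not constant, and this is automatic for
$D>41$.
\end{thm}

The polynomial called $w_D$ in \cite{km} is introduced there as the
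numerator of $a_0/I_2$, computed for monic $f$. By Theorem
\ref{thm:formula} that function is $\Phi_D/I_2$. So Theorem
\ref{thm:main} is the theorem of Kumar and Mukamel, with the polynomial
given by a formula instead of a list of coefficients.

Passing from the formula to the coefficients is a mechanical
evaluation, and we have carried it out only for $D=5$. We therefore do
not independently confirm the coefficients of the other twenty-nine
entries of their table. Likewise, for the twelve discriminants
$8\le D\le41$, that $w_D$ is not constant, so that $Z_D$ can be seen in
the affine plane, has to be read from the expanded polynomial and is
not reproved here.

\paragraph{Earlier work.}
The proof in \cite{km} combines Ahlfors's variational formula with a
computation of Beltrami differentials to obtain an algorithm which
locates eigenforms on a given curve. For each $D$, both $w_D$ and a
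family of genus two curves over $w_D=0$ are found numerically, and the
algorithm is then run exactly on that family. For $D\equiv1\bmod8$ the
proof also passes through cusps and spin invariants. Our proof needs
none of these steps.

We do take two ideas from \cite{km}. One is to study $a_0/I_2$. The
other is that $\omega_1\omega_2$ is conormal to the Humbert surface, a
fact traced there to \cite{mcm03}. The form of it that we need,
Proposition \ref{prop:rauch}, is also a case of Rauch's variational
formula \cite{rauch}; we give a direct proof.

Bouw and M\"oller \cite{bm} used the model \eqref{eq:model} to find the
families over $W_{13}$ and $W_{17}$. M\"oller and Zagier \cite{mz} cut
out $W_D$ analytically by a product of theta derivatives, and found
plane equations for $D=17$. Kieffer, Page and Robert \cite{kpr} compute
eigenforms on individual curves from derivatives of Igusa invariants.
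The sextic $P$ goes back to Joubert \cite{joubert}, and $P(T)P(-T)$, as
a polynomial in $U$, is a rescaling of the Satake sextic of \cite{ms}.
Recovering six branch points as the intersection of a conic and a cubic
is the idea of Clebsch and Mestre \cite{mestre}. What we add is the
identity of Theorem \ref{thm:formula}, which makes it unnecessary to
construct any genus two curve.

\paragraph{Outline.}
The picture behind \eqref{eq:Phi} is simple. The point
$(x_1:\dots:x_6)$ lies on the Segre cubic $\sum x_k=\sum x_k^3=0$, and
it traces a line when a single branch point moves. The directions of
lines satisfy $Q=C=0$, and $W_D$ is the locus where the Humbert surface
is tangent to one of them. The proof runs as follows.
\begin{enumerate}
\item In Section \ref{sec:eigen} we show that the tangent plane to the
  Humbert surface is spanned by the motions $\dot t_i=t_i^3$ and
  $\dot t_i=t_i^{-1}$ of the roots of $f$.
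\item In Section \ref{sec:segre} we evaluate $Q$ and $C$ on these two
  motions, using the fact that an alternating polynomial in six
  variables has degree at least $15$.
\item In Section \ref{sec:proofs} we deduce the two theorems.
\item Section \ref{sec:eval}, which the proofs do not use, explains how
  to evaluate $\Phi_D$ and treats $D=5$.
\end{enumerate}

\section{Eigenforms and branch points}
\label{sec:eigen}
In this section we find the tangent plane to the Humbert surface. Let
$B$ be a small ball about a general point of the $(r,s)$-plane. Then
$B$ is immersed in $\M_2$ and carries a holomorphic family of curves
$Y$ with real multiplication. Since $W_D$ is a curve, $a_0a_6\ne0$ on
$B$. We may therefore take
\[
f(t)=(t-t_1)\cdots(t-t_6)
\]
in \eqref{eq:model}, with the $t_i$ holomorphic, distinct and non-zero.

\begin{prop}
\label{prop:rauch}
The one-form $\sum_i t_i\,dt_i/f'(t_i)$ vanishes on $B$.
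\end{prop}
\begin{proof}
The two eigenspaces of $\ord_D$ in $H^1(Y,\cc)$ are constant over $B$.
They are orthogonal for the cup product, because the action is
self-adjoint. So the derivative of the class of $\omega_1$ along any
tangent vector to $B$ is orthogonal to $\omega_2$. Differentiating
periods under the integral sign shows that this derivative is the class
of the differential of the second kind
\[
\dot\omega_1=\frac12\sum_i\frac{\dot t_i}{t-t_i}\,\frac{dt}{y}.
\]
By the bilinear relation for differentials of the first and second
kinds \cite[\S2.2]{gh}, the residues of $\dot\omega_1\int\omega_2$ add
up to zero. The only poles are at the Weierstrass points. Near
$(t_i,0)$ we have $t-t_i=y^2/f'(t_i)+O(y^4)$ and $dt/y=2\,dy/f'(t)$, so
\[
\dot\omega_1=\Big(\frac{\dot t_i}{y^2}+O(1)\Big)dy,\qquad
\omega_2=\Big(\frac{2t_i}{f'(t_i)}+O(y^2)\Big)dy.
\]
The residue there is $2t_i\dot t_i/f'(t_i)$.
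\end{proof}

Consider the vector fields $V_j=\sum_i t_i^{j+1}\,\partial/\partial t_i$.
The fields $V_{-1},V_0,V_1$ generate the M\"obius transformations.

\begin{cor}
\label{cor:tangent}
Each tangent plane of $B$ has a basis which the derivative of
$(t_1,\dots,t_6)$ sends to $V_2$ and $V_{-2}$, modulo $V_{-1},V_0,V_1$.
\end{cor}
\begin{proof}
By Lagrange interpolation, $\sum_i t_i^m/f'(t_i)=0$ for $0\le m\le4$.
So the five independent vectors $V_{-2},\dots,V_2$ span the hyperplane
$\sum_i t_i\dot t_i/f'(t_i)=0$. The tangent plane of $B$ maps into this
hyperplane. Since $B\to\M_2$ is an immersion, it maps isomorphically
onto the quotient by $V_{-1},V_0,V_1$.
\end{proof}

\section{Six points and the Segre cubic}
\label{sec:segre}
In this section $t_1,\dots,t_6$ are independent variables,
$f=\prod(t-t_i)$ and $a_0=t_1\cdots t_6$. We express the roots of $P$
in terms of the $t_i$ and evaluate $Q$ and $C$ on $V_{\pm2}$.

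\paragraph{Joubert's functions.}
The pentagon $(12345)$ has six images $\Gamma$ under even permutations
of $\{1,\dots,5\}$. For each of them put $\epsilon_{ij}=1$ if $ij$ is
an edge of $\Gamma$ and $\epsilon_{ij}=-1$ otherwise, and set
\[
x_\Gamma=\frac12\sum_{1\le i<j\le5}\epsilon_{ij}
\Big(t_it_jt_6-\frac{t_1\cdots t_5}{t_it_j}\Big).
\]
Call these six cubics $x=(x_1,\dots,x_6)$. We use two classical facts
about them; see \cite[\S\S1.5, 2.1, 2.4]{hmsv}.
\begin{itemize}
\item[(J1)] Each $x_k$ is a linear combination of the products
  $(t_a-t_b)(t_c-t_d)(t_e-t_g)$ with six distinct indices.
\item[(J2)] A permutation of $t_1,\dots,t_6$ permutes the $x_k$ and
  multiplies them all by its sign.
\end{itemize}
By (J1), each of $V_{-1}x$, $V_0x$ and $V_1x$ is a scalar multiple of
$x$.

Let $e_m$ be the elementary symmetric functions of the $x_k$, and put
$\Delta=e_5$. An alternating form in $t_1,\dots,t_6$ vanishes if its
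degree is less than $15$, and is a constant multiple of
$\prod_{i<j}(t_i-t_j)$ if its degree is $15$. By (J2), then,
$\sum x_k=\sum x_k^3=0$, so that $e_1=e_3=0$.

For a vector $v$ with $\sum x_k^2v_k=0$, such as any derivative of $x$,
put $Q_x(v)=\sum x_kv_k^2$ and $C(v)=\sum v_k^3$. Expanding gives
\begin{equation}
\label{eq:scale}
Q_{\lambda x}(\lambda v+\mu x)=\lambda^3Q_x(v),\qquad
C(\lambda v+\mu x)=\lambda^3C(v)+3\lambda^2\mu\,Q_x(v).
\end{equation}

\begin{prop}
\label{prop:values}
We have $\Delta^2=I_{10}(f)$. For $v=\xi\,V_2x+\eta\,V_{-2}x$ we have
\[
Q_x(v)=\frac{\Delta}{a_0}\,\xi\eta,\qquad
C(v)\equiv3\Delta\,\xi^3-\frac{3\Delta}{a_0^2}\,\eta^3\pmod{\xi\eta}.
\]
\end{prop}
\begin{proof}
By (J2), the polynomial $Q_x(V_2x)$ is alternating of degree $13$, so
it vanishes. The three polynomials
\[
\Delta,\qquad C(V_2x),\qquad E=\sum_k x_k\,(V_2x_k)\,(a_0V_{-2}x_k)
\]
are alternating of degree $15$. It is therefore enough to compare them
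at one point. Take $t_j=\zeta^j$ for $j\le5$, where
$\zeta=e^{2\pi i/5}$, and $t_6=0$. At this point $a_0V_{-2}$ equals
$\partial_6=\partial/\partial t_6$, and
\[
\partial_6x_\Gamma=\sum_{ij\in\Gamma}\zeta^{i+j},\qquad
x_\Gamma=-\overline{\partial_6x_\Gamma},\qquad
V_2x_\Gamma=\frac12\sum_{i<j}\epsilon_{ij}\,(\zeta^{i-j}+\zeta^{j-i}).
\]
For $\Gamma=(12345)$ we get $x_\Gamma=0$ and $V_2x_\Gamma=5\sqrt5/2$.
For $\Gamma=(12453)$ we get
$\partial_6x_\Gamma=\zeta+2\zeta^3+2\zeta^4=-\sqrt5\,\zeta$. The shift
$j\mapsto j+1$ carries this second pentagon through the remaining four,
multiplying $\partial_6x_\Gamma$ by $\zeta^2$ and fixing $V_2x_\Gamma$.
So on these five pentagons $x_\Gamma$ takes the five values
$\sqrt5\,\zeta^j$, we have $x_\Gamma\,\partial_6x_\Gamma=-5$, and
$V_2x_\Gamma=-\sqrt5/2$ because $\sum V_2x_k=0$. Hence
\[
\Delta=25\sqrt5,\qquad
C(V_2x)=(125-5)\Big(\frac{\sqrt5}{2}\Big)^3=3\Delta,\qquad
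E=\frac{25\sqrt5}{2}=\frac\Delta2 .
\]
Also $\Delta^2=5^5$ is the discriminant of $t^6-t$.

It remains to find the coefficients of $\eta^2$ and $\eta^3$. Put
$u_i=1/t_i$. Then $x(t)=-a_0\,x(u)$ and $V_{-2}u_i=-u_i^3$. So
$V_{-2}x$ equals $a_0\,(V_2x)(u)$ plus a multiple of $x(u)$. By
\eqref{eq:scale} and what we have just proved, $Q_x(V_{-2}x)=0$ and
$C(V_{-2}x)=3a_0^3\,\Delta(u)=-3\Delta/a_0^2$.
\end{proof}

\paragraph{Joubert's sextic.}
The next statement is classical. We prove it in order to fix the
constants.

\begin{prop}
\label{prop:joubert}
The product $\prod_k(T-x_k)$ is the polynomial \eqref{eq:P} formed from
$I_k(f)$ and $\Delta=e_5$.
\end{prop}
\begin{proof}
Both have odd part $-\Delta T$. By (J1) and (J2), the coefficients
$e_2,e_4,e_6$ are invariants of $f$ of degrees $2,4,6$. An invariant of
degree less than $10$ is determined by its values on sextics with a
double root, since the discriminant is irreducible of degree $10$. So
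we may compare the even parts on the sextics $t^4+pt^2+qt+m$, which
have a double root at infinity. For these,
\[
I_2=-16p,\qquad I_4=4p^2+48m,\qquad I_6=-24p^3-160pm-36q^2,
\]
and \eqref{eq:P} becomes $T^6+2pT^4+(p^2-4m)T^2-q^2$. This is
Descartes's resolvent, whose roots are the six sums $t_i+t_j$ of two
roots of the quartic.

On the other side, sending $t_5$ and $t_6$ to infinity replaces
$x_\Gamma$ by its coefficient of $t_5t_6$, which is
$\frac12\sum_{i\le4}\epsilon_{i5}t_i$. As $t_1+\dots+t_4=0$, this is
$t_i+t_j$, where $i$ and $j$ are the neighbors of $5$ in $\Gamma$. All
six pairs occur, because $A_4$ permutes them transitively.
\end{proof}

\section{Equations for Weierstrass curves}
\label{sec:proofs}
We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The ratio $\Res(Q,C)/\Disc(Q)^3$ does not depend on the basis of the
tangent plane, since a change of basis multiplies its numerator and its
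denominator by the sixth power of the determinant. It is also unchanged
when a multiple of $Q$ is added to $C$.

Replacing each $I_k$ by $\lambda^kI_k$, for a function $\lambda$,
replaces $x$ by $\lambda x$ and $\Delta$ by $\lambda^5\Delta$. By
\eqref{eq:scale} it multiplies $\Phi_D$ by
$\lambda^{5+15-18}=\lambda^2$. We may therefore work on the ball $B$ of
Section \ref{sec:eigen} and assume that $I_k=I_k(f)$ with $f$ monic. We
must show that $\Phi_D=a_0$.

By Proposition \ref{prop:joubert}, the roots of $P$ are Joubert's
functions of the $t_i$. In the basis of Corollary \ref{cor:tangent},
$dx$ is $\xi\,V_2x+\eta\,V_{-2}x$ plus a multiple of $x$. By
\eqref{eq:scale} we may ignore this multiple. Proposition
\ref{prop:values} now gives
\[
\Disc(Q)=\Big(\frac{\Delta}{a_0}\Big)^2\neq0,\qquad
\Res(Q,C)=-\Big(\frac{\Delta}{a_0}\Big)^3C(1,0)\,C(0,1)
=9\Big(\frac{\Delta}{a_0}\Big)^5 .
\]
Hence $\Phi_D=a_0$.
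\end{proof}

\paragraph{From the formula to the curve.}
We use three known facts about Weierstrass curves of non-square
discriminant. The last two are needed only for the second sentence of
Theorem \ref{thm:main}.
\begin{itemize}
\item[(W1)] $W_D$ is an algebraic curve, and $W_D\to\M_2$ is birational
  onto its image \cite{calta,mcm03}; see also \cite[\S1]{muk}.
\item[(W2)] Either $W_D$ is irreducible, or it has two components
  \cite{mcm05}, whose images in $\M_2$ are Galois conjugate
  \cite[Theorem 3.3]{bm}.
\item[(W3)] For $D>41$, no component of $W_D$ has genus zero
  \cite[Corollary 1.4]{muk}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=X_D^\circ/\sigma$. The function $\phi=(a_0a_6)^5/I_{10}(f)$ is
independent of the choices in \eqref{eq:model} and is holomorphic on
$N$. Its zero set is the image $W'$ of $W_D$. By (W1), the map
$W_D\to W'$ is birational.

Let $S^\circ\subset S$ be the preimage of $\M_2$. Since $N$ is the
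normalization of the Humbert surface, $IC_D$ lifts to a proper
birational morphism $\pi:S^\circ\to N$. By Zariski's main theorem,
$\pi$ is an isomorphism over the complement of a finite subset of $N$.
It therefore matches the non-spurious curves of $S$ with the
irreducible curves of $N$, bijectively and birationally. By Theorem
\ref{thm:formula}, $\phi\circ\pi=\Phi_D^5/I_{10}$. So $Z_D$ is the
strict transform of $W'$, and it is birational to $W_D$.

Next we check that $I_{10}$ does not vanish on a non-spurious plane
curve $g=0$. Let $n_k$ be the order of $I_k$ along that curve. Its
general point maps to a point of $\M_2$ other than $(0:0:0:1)$. So
$n_k\ge kn_{10}/10$ for all $k$, with equality for some $k\le6$. Then
$5$ divides $n_{10}$, and our scaling of the $I_k$ forces $n_{10}=0$.
Consequently $w_D$ defines the components of $Z_D$ which come from
curves in the affine plane.

Any other component of $Z_D$ is an exceptional curve or comes from the
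line at infinity, and so has genus zero. By (W3) there is none if
$D>41$. For any $D$, both $w_D$ and $IC_D$ are defined over $\qq$, so
the set of components of $W_D$ accounted for by $w_D$ is Galois stable.
By (W2), if this set is not empty then it contains every component.
\end{proof}

\section{Evaluating the formula}
\label{sec:eval}
In this section we show that $\Phi_D$ is a polynomial of small degree,
and we compute $\Phi_5$.

\begin{prop}
\label{prop:poly}
If $\deg I_k\le kn/2$ for $k=2,4,6,10$, then $\Phi_D$ is a polynomial
of degree at most $n$.
\end{prop}
\begin{proof}
It suffices to show that $|\Phi_D|/\max_k|I_k|^{2/k}$ is bounded near
each point of a general line in $\pp^2$. By Theorem \ref{thm:formula}
this ratio equals $|a_0a_6|/\max_k|I_k(f)|^{2/k}$.

After a finite base change, the family over a punctured disc about the
point acquires a stable central fiber $Y_0$. The action of $\ord_D$
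extends to the N\'eron model of the Jacobian, and hence to the Hodge
bundle. So we may choose $\omega_1,\omega_2$ to specialize to a basis
of the stable forms on $Y_0$. Scale $f$ to have a non-zero limit $f_0$.
The roots of $f_0$ are the values of $t=\omega_2/\omega_1$ at the
limits of the Weierstrass points.

If $Y_0$ has no separating node, then $t$ is the quotient by the
hyperelliptic involution, and $f_0$ has at worst double roots.
Otherwise $t$ takes two different constant values on the two sides of
that node, and $f_0$ has two triple roots. In neither case is there a
root of multiplicity four or more. Hence some $I_k(f_0)$ is non-zero,
and the ratio is bounded.
\end{proof}

So $\Phi_D$ is determined by its values at $(n+1)(n+2)/2$ general
rational points. Where the roots of $P$ are simple we have
$dx_k=-(dP/P')(x_k)$, with $d$ acting on the coefficients of $P$. Then
$Q$ and $C$ are the traces of $T(dP/P')^2$ and $-(dP/P')^3$ modulo $P$,
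and each value is obtained by exact arithmetic in an algebra of rank
six.

\paragraph{Discriminant five.}
The parametrization in \cite{ek} is
\[
(I_2,I_4,I_6,I_{10})=(24r+6,\ 9r^2,\ 81r^3+18r^2+36s,\ 4s^2).
\]

\begin{prop}
We have $\Phi_5=-(15r+2)/250$. Thus $W_5$ is birational to the line
$15r+2=0$, which is the first entry of the table in \cite{km}.
\end{prop}
\begin{proof}
Take $\Delta=-2s$ and multiply the roots of $P$ by $2$, which
multiplies $\Phi_5$ by $4$. With $\kappa=1+6r$ and $h=-64s$, the new
sextic has $\Delta=h$ and equals
\[
(T+1)\big(R(T)-h\big),\qquad R(T)=(T-1)(T^2-\kappa)^2 .
\]
The constant root $-1$ contributes nothing to $Q$ or $C$. Write
$R'=5(T^2-\kappa)(T-c_1)(T-c_2)$, so that $c_1+c_2=4/5$ and
$\kappa=5c_i^2-4c_i$. Each root $x$ of $R-h$ satisfies
\[
dx=\frac{(x-1)\big((x^2-\kappa)\,dh/h+2\,d\kappa\big)}{5(x-c_1)(x-c_2)}.
\]
In a suitable basis of the tangent plane, therefore,
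$dx=\xi A_1+\eta A_2$ with
\[
A_i=\frac{5(x-1)(x+c_j)}{x-c_i}=5x-1+\frac{4(c_i-1)}{x-c_i},
\qquad\{i,j\}=\{1,2\}.
\]
Summing over the five roots, we have $\sum x=\sum x^3=1$ and
$\sum x^2=1+4\kappa$. Expanding $R'/(R-h)$ at $c_i$ gives
\[
\sum\frac1{x-c_i}=0,\qquad
\sum\frac1{(x-c_i)^2}=\frac{R''(c_i)}{h-R(c_i)},\qquad
\sum\frac1{(x-c_i)^3}=\frac{R'''(c_i)/2}{h-R(c_i)}.
\]
Put $p_i=h/(h-R(c_i))$. Partial fractions now yield
\begin{align*}
\sum xA_i^2&=-20(c_i-c_j)\,p_i, & \sum xA_1A_2&=0,\\
\sum A_i^3&=120(3-5c_i)\,p_i, & \sum A_i^2A_j&=200(1-c_i)\,p_i .
\end{align*}
Hence $Q=-20(c_1-c_2)(p_1\xi^2-p_2\eta^2)$, and
$C\equiv480\,p_1\xi^2(\xi+\eta)$ modulo $Q$. Substituting in
\eqref{eq:Phi},
\[
4\Phi_5=-\frac{h\,(p_1-p_2)}{20\,(c_1-c_2)^3\,p_1p_2}
=-\frac{R(c_1)-R(c_2)}{20\,(c_1-c_2)^3}=\frac{1-5\kappa}{125},
\]
where the last step follows by integrating $R'$ from $c_2$ to $c_1$.
On the line $15r+2=0$ the function $I_{10}/I_2^5$ is not constant, so
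this line is not spurious and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
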